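\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Operators with general scale functions]
{Multilinear pseudo-differential operators with general scale functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilinear pseudo-differential operators are considered whose symbols have
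order zero and vary on the scale $\lambda(\xi,\eta)$. Here $\lambda$ is any
nonnegative Lipschitz function, for instance the distance to an arbitrary
closed set. Boundedness from $L^p\times L^q$ to $L^r$ is proved in the whole
Lacey--Thiele range whenever a covering number $K$ associated with $\lambda$
is finite. The norm is $O(K^{\theta+\epsilon})$, and the optimal exponent
$\theta$ is the one that gives the critical order of the exotic H\"ormander
classes. Finiteness of $K$ is equivalent to a weak type $(1,1)$ estimate for
the linear multipliers obtained by freezing one frequency. For semialgebraic
$\lambda$ it is also necessary for the bilinear estimates.
A multilinear version is proved in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper asks which symbol classes of order zero give bounded bilinear or
multilinear operators, and how large the norms can be.
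We first fix the terminology.

Let $N\ge2$, and let $|\cdot|$ denote the maximum norm of a vector. We put
\[
\Gamma=\{\zeta=(\zeta_1,\dots,\zeta_{N+1})\in(\R^n)^{N+1}:
\zeta_1+\dots+\zeta_{N+1}=0\}
\]
and use $\zeta_1,\dots,\zeta_N$ as coordinates on $\Gamma$.
A bounded measurable function $\sigma$ on $\R^n\times\Gamma$ defines the operator
\[
T_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}
\int\sigma(x,\zeta)\prod_{i=1}^Ne^{ix\cdot\zeta_i}\widehat f_i(\zeta_i)\,
d\zeta_1\cdots d\zeta_N,\qquad f_i\in\calS(\R^n).
\]
A \emph{scale function} is a function $\lambda:\Gamma\to[0,\infty)$ with
$|\lambda(\zeta)-\lambda(\zeta')|\le|\zeta-\zeta'|$.
Fix $0\le\delta<1$. We write $\sigma\in S(\lambda)$ if $\sigma$ is smooth
where $\lambda>0$ and all the seminorms
\[
\|\sigma\|_{\lambda,R}=\max_{|\alpha|,|\beta|\le R}\
\sup_{x\in\R^n,\ \lambda(\zeta)>0}
\lambda(\zeta)^{|\alpha|-\delta|\beta|}
|\partial_x^\beta\partial_\zeta^\alpha\sigma(x,\zeta)|
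\]
are finite. Dependence on $x$ is allowed only if $\lambda\ge1$ on $\Gamma$.
For other $\lambda$, the class consists of Fourier multipliers.
If $\lambda=\dist(\cdot,E)$, these are the Mikhlin multipliers with
singular set $E$.

In the linear case, order zero is enough for boundedness on $L^2$.
For $N=2$ the answer depends on $\lambda$. When $1/p+1/q=1/r$, set
\[
\theta(p,q)=\max\Big\{\frac12,\ \frac1p,\ \frac1q,\ 1-\frac1r,\
\frac1r-\frac12\Big\}.
\]
The choice $\lambda=1+|\zeta|$ gives the bounded operators of
Coifman--Meyer \cite{CM}. The choice $\lambda=(1+|\zeta|)^\rho$, $0\le\rho<1$,
admits unbounded operators, as B\'enyi--Torres \cite{BT} and
B\'enyi--Bernicot--Maldonado--Naibo--Torres \cite{BBMNT} showed.
Miyachi and Tomita found the exact loss for the exotic class
$BS^m_{\rho,\rho}$, which is defined by
$|\partial_x^\beta\partial_\zeta^\alpha\sigma|
\le C_{\alpha,\beta}(1+|\zeta|)^{m+\rho|\beta|-\rho|\alpha|}$.

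\begin{thmA}[{\cite{MT1}, \cite[Proposition A and Theorem 1.1]{MT2}}]
Suppose $0\le\rho<1$, $0<p,q\le\infty$ and $1/p+1/q=1/r>0$.
The operators with symbols in $BS^m_{\rho,\rho}$ all map
$H^p\times H^q$ boundedly to $L^r$ if and only if
$m\le-(1-\rho)n\theta(p,q)$. Here $H^p$ is the Hardy space, equal to $L^p$
for $p>1$.
\end{thmA}

Grafakos--Kalton \cite{GK} showed that order zero also fails for
$\lambda=\min\{|\zeta_1|,|\zeta_2|\}$. On the positive side there is the
theorem of Lacey--Thiele \cite{LT1} on the bilinear Hilbert transform,
extended as follows by Gilbert--Nahmod and Muscalu--Tao--Thiele.

\begin{thmB}[\cite{GN,MTT}]
Suppose $N=2$ and $n=1$, and let $E\subset\Gamma$ be a line on which none of
$\zeta_1,\zeta_2,\zeta_3$ is constant. The multipliers in $S(\dist(\cdot,E))$
map $L^p\times L^q$ boundedly to $L^r$ if
\begin{equation}\label{range}
1<p,q\le\infty,\qquad 1/p+1/q=1/r,\qquad 2/3<r<\infty .
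\end{equation}
\end{thmB}

Versions of Theorem B are known for $x$-dependent symbols
(Bernicot \cite{B}), for nondegenerate Lipschitz curves
(Chen--Hsu--Lin \cite{CHL}), and for $N$-linear multipliers singular along
nondegenerate subspaces of dimension at most $N/2$ (\cite{MTT}).
On the side of Theorem A, symbols with a single scale are studied in
\cite{GHS,KMT}, and recent results on the H\"ormander classes are in
\cite{CDY,W}.

Note that \eqref{range} says precisely that $\theta(p,q)<1$.
Our aim is a theorem for arbitrary $\lambda$ in which the range of Theorem B
and the exponent of Theorem A appear together.

Let $k$ be the integer part of $N/2$. A \emph{slice} is a subset of $\Gamma$
obtained by prescribing $k$ of the vectors $\zeta_1,\dots,\zeta_{N+1}$.
For $N=2$ the slices are the sets $\{\zeta_i=a\}$, $i=1,2,3$, $a\in\R^n$.
The \emph{multiplicity} $K(\lambda)$ is the least
$K\in\{1,2,\dots,\infty\}$ such that, for every slice $X$ and every $t>0$,
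\begin{equation}\label{sublevel}
X_t=\{\zeta\in X:\lambda(\zeta)\le t\}
\end{equation}
can be covered by $K$ balls of radius $t$. Our main result is the following.

\begin{thm}\label{thm-bilinear}
Suppose $N=2$, $K(\lambda)<\infty$ and $\epsilon>0$, and assume \eqref{range}.
Then, for every $\sigma\in S(\lambda)$,
\[
\|T_\sigma(f,g)\|_{L^r}\le
C\,K(\lambda)^{\theta(p,q)+\epsilon}\,\|\sigma\|_{\lambda,R}\,
\|f\|_{L^p}\|g\|_{L^q},
\]
where $R=R(n)$ and $C=C(n,p,q,\delta,\epsilon)$.
Neither $\theta(p,q)$ nor the number $2/3$ in \eqref{range} can be replaced
by a smaller number.
\end{thm}

The hypothesis is close to necessary. For $N=2$, we parametrize a slice $X$
by either of its two free vectors. The restriction of $\sigma(\zeta)$ to $X$
then defines a linear Fourier multiplier operator $\sigma_X(D)$ on $\R^n$.
In the next theorem, \emph{uniformly} means that the norm is at most
$C\|\sigma\|_{\lambda,R}$ for all $\sigma\in C_c^\infty(\Gamma)$,
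with $C$ and $R$ independent of $\sigma$ and $X$.

\begin{thm}\label{thm-criterion}
For $N=2$ and a scale function $\lambda$, consider these statements:
\begin{itemize}
\item[(a)] $K(\lambda)<\infty$;
\item[(b)] $\sigma_X(D):L^1\to L^{1,\infty}$ uniformly;
\item[(c)] $T_\sigma:L^p\times L^q\to L^r$ uniformly, for each $(p,q,r)$ in
\eqref{range};
\item[(d)] $\sigma_X(D):L^p\to L^p$ uniformly, for each $1<p<\infty$.
\end{itemize}
Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}
\Rightarrow\mathrm{(d)}$.
All four are equivalent if the sets \eqref{sublevel} have a bounded number of
connected components, and in particular if $\lambda$ is semialgebraic.
\end{thm}

Thus, for every $\lambda$, the bilinear statement (c) lies between two linear
statements that differ only at the endpoint $p=1$.
For general $N$ we obtain the following.

\begin{thm}\label{thm-multilinear}
Suppose $N\ge2$, $K(\lambda)<\infty$, $1<p_1,\dots,p_N\le\infty$, and
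\[
\frac1r=\sum_{i=1}^N\frac1{p_i}>0,\qquad
\sum_{i=1}^N\Big(\frac1{p_i}-\frac12\Big)_+<\frac12 .
\]
Then $T_\sigma$ maps $L^{p_1}\times\dots\times L^{p_N}$ boundedly to $L^r$
for every $\sigma\in S(\lambda)$.
\end{thm}

The last condition on the exponents is automatic when $r\ge1$.

We give two examples. Call a closed set $E\subset\Gamma$ a
\emph{nondegenerate graph} if its projection onto any $k$ of the vectors
$\zeta_i$ is bi-Lipschitz. The singular sets in \cite{CHL,GN,MTT} are of this
kind. The distance to a union of $m$ such graphs, with uniform constants, has
multiplicity $O(m)$. Hence, if the plane is cut by $m$ nondegenerate Lipschitz
curves, crossing in any manner, and a sign is assigned to each cell, the
resulting bilinear multiplier has norm $O(m^{\theta(p,q)+\epsilon})$.

Finite multiplicity does not require any graph structure.
Let $N=2$, $n=1$, $a_1=1/10$ and $a_{j+1}=a_j^3$. Let $E$ consist of the points
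$(\zeta_1,\zeta_2)=\sum_je_j(a_j^2,a_j)$ with $e_j\in\{0,1\}$.
If two points first differ in the digit $e_j$, then
$|\zeta_1-\zeta_1'|\approx a_j^2$, while
$|\zeta_2-\zeta_2'|\approx|\zeta_3-\zeta_3'|\approx a_j$.
So the uncountable set $E$ meets each nondegenerate graph in a finite set.
But the part of $E$ in a strip $|\zeta_i-a|\le t$ lies in two balls of radius
$Ct$, and Theorem \ref{thm-bilinear} applies.

Theorems \ref{thm-bilinear} and \ref{thm-multilinear} will be derived from one
estimate. For a cube $B$, write
$\|f\|_{s,B}=(|B|^{-1}\int_B|f|^s)^{1/s}$.

\begin{thm}\label{thm-form}
Suppose $K(\lambda)<\infty$, $1<s_1,\dots,s_{N+1}\le2$ and
$\sum_i(1/s_i-1/2)<1/2$.
Let $\gamma>1/s_1+1/s_2+1/s_3-1$ if $N=2$, and let $\gamma=2$ if $N\ge3$. Put
\[
\calM(x)=\sup_{B\ni x}\prod_{i=1}^{N+1}\|f_i\|_{s_i,B},
\]
where $f_1,\dots,f_N\in\calS$ and $f_{N+1}$ is bounded with compact support.
Then, for $\sigma\in S(\lambda)$ and $R=42nN$,
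\[
\Big|\int T_\sigma(f_1,\dots,f_N)f_{N+1}\,dx\Big|
\le C\,K(\lambda)^\gamma\|\sigma\|_{\lambda,R}\int\calM\,dx,
\]
with $C$ independent of $\lambda$, $\sigma$ and the $f_i$.
\end{thm}

These theorems have some limitations. Because of the $\epsilon$,
Theorem \ref{thm-bilinear} does not contain the critical case of Theorem A.
We do not decide whether (d) implies (c) for every $\lambda$.
For subspaces of dimension less than $N/2$, the range in \cite{MTT} is larger
than that of Theorem \ref{thm-multilinear}.

A few words on the method. Tiles and the almost orthogonality argument of
Lemma \ref{lem-bessel} come from Lacey--Thiele \cite{LT1,LT2}.
Their selection of trees uses the fact that one frequency determines the point
of the singular set. Here one frequency may pass close to unboundedly many
branches of that set, at different scales. We therefore select tiles only by
the size of single coefficients, and obtain orthogonality from a counting
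lemma. The new steps are Lemmas \ref{lem-count} and \ref{lem-square}.
The charging argument in the former resembles the one for well-separated pairs
in \cite{CK}. Lemma \ref{lem-width} is a relative of the multi-frequency
Calder\'on--Zygmund estimate of Nazarov--Oberlin--Thiele \cite{NOT}.
The form of Theorem \ref{thm-form} and the final stopping time follow
Culiuc--Di Plinio--Ou \cite{CDO} and Benea--Muscalu \cite{BM}.
For $\lambda=\dist(\cdot,E)$, finite multiplicity means that the projections
of $E$ are regular maps in the sense of David--Semmes \cite{DS}.

Section \ref{section2} contains notation and three lemmas on tiles.
Theorem \ref{thm-form} is proved in Section \ref{section3},
Theorems \ref{thm-bilinear} and \ref{thm-multilinear} in
Section \ref{section4}, and Theorem \ref{thm-criterion} in
Section \ref{section5}.

\section{Preliminaries}\label{section2}

We write $A\lesssim B$ for $A\le CB$. Until Section \ref{section5}, the
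constant depends only on $n$, $N$, $\delta$, $\epsilon$ and the exponents.
The side length of a cube $I$ is $\ell(I)$, and $1/s+1/s'=1$. We set
$\calM_uf(x)=\sup_{B\ni x}\|f\|_{u,B}$ and
\[
\chi_I(x)=\Big(1+\frac{\dist(x,I)}{\ell(I)}\Big)^{-1},\qquad
[f]_{I,s}=\Big(\frac1{|I|}\int|f|^s\chi_I^{10n}\Big)^{1/s}.
\]
If $1<s\le2$, $v>0$ and $[f]_{I,s}\le1$, then
\begin{equation}\label{truncate}
[f\one_{\{|f|\le v\}}]_{I,2}^2\le v^{2-s},\qquad
[f\one_{\{|f|>v\}}]_{I,1}\le v^{1-s}.
\end{equation}

Fix $\kappa\in C_c^\infty([-3/4,3/4]^n)$ with
$\sum_{\nu\in\Z^n}\kappa(\cdot-\nu)=1$.
Suppose $Y\subset\R^n$ is covered by $K$ cubes of side $\lesssim t$.
Let $V$ be the set of $\nu$ for which the support of $\kappa(\cdot/t-\nu)$
meets $Y$, and define $\Phi$ by
\begin{equation}\label{Phi}
\widehat\Phi(\xi)=\sum_{\nu\in V}\kappa(\xi/t-\nu).
\end{equation}
Then $\#V\lesssim K$ and $\widehat\Phi=1$ on $Y$. Moreover
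$\Phi(x)=t^n\check\kappa(tx)\sum_{\nu\in V}e^{it\nu\cdot x}$.
The inequalities of H\"older and Hausdorff--Young, applied on each period cube
of this sum, give
\begin{equation}\label{Phi-max}
|\Phi*g(x)|\lesssim K^{1/u}\calM_ug(y),\qquad |x-y|\le1/t,\quad 1<u<2.
\end{equation}

A \emph{grid} is one of the families
$\{2^m([0,1)^n+\nu+(-1)^m\alpha):m\in\Z,\ \nu\in\Z^n\}$,
$\alpha\in\{0,1/3\}^n$. Two cubes of a grid are nested or disjoint.
Every closed cube of side less than $2^m/3$ lies in a cube of side $2^m$ from
some grid. The cubes with $\alpha=0$ are called dyadic.
A family $\calI$ of dyadic subcubes of a dyadic cube $J$ is
\emph{upward closed} if it contains $J$ and, together with $I$, every dyadic
$I'$ with $I\subset I'\subset J$.

A \emph{tile} is a product $P=I_P\times\omega_P$, where $I_P$ is dyadic,
$\omega_P$ belongs to a grid, and $\ell(I_P)\ell(\omega_P)=1$.
For bounded $f$ we put
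\[
F_f(P)=\sup\Big\{\Big|\int f\overline\phi\,\Big|:\
\widehat\phi=0\text{ off }\omega_P,\quad
|\phi|\le|I_P|^{-1}\chi_{I_P}^{40n}\Big\}.
\]
This is subadditive in $f$, and
$F_f(P)\le[f]_{I_P,1}\lesssim[f]_{I_P,s}$.

In the rest of this section, $J$ is a dyadic cube and $\calP$ is a finite set
of tiles with $I_P\subset J$ and with all $\omega_P$ in one grid. Write
\[
S=\sum_{P\in\calP}|I_P|F_f(P)^2 .
\]
Choose admissible $\phi_P$ with $\int f\overline{\phi_P}\ge F_f(P)/2$, and a
positive polynomial $w\approx\chi_J^{-20n}$. Put $\psi_P=|I_P|w\phi_P$ and
$g=\sum_{P}F_f(P)\psi_P$. Multiplication by $w$ does not enlarge Fourier
supports, and
\begin{equation}\label{dual}
|\psi_P|\lesssim\chi_{I_P}^{20n},\qquad S\le2\int|f|w^{-1}|g| .
\end{equation}

\begin{lem}\label{lem-bessel}
Suppose $F_f\le\tau$ on $\calP$. Suppose cubes $I_P^*\supset I_P$ are given
such that
\begin{equation}\label{strong}
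P,P'\in\calP,\quad\omega_P\subsetneq\omega_{P'}
\quad\Longrightarrow\quad I_{P'}\cap I_P^*=\emptyset .
\end{equation}
Then
\[
S\lesssim|J|^{1/2}[f]_{J,2}\|g\|_{L^2},\qquad
\|g\|_{L^2}^2\lesssim S+\tau^2\sum_{P\in\calP}\int_{(I_P^*)^c}\chi_{I_P}^{n+2}.
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{dual}.
In the expansion of $\|g\|_{L^2}^2$, only pairs with nested frequency cubes
contribute. If $\omega_P\subset\omega_{P'}$, then $\ell(I_{P'})\le\ell(I_P)$,
so that
\[
\int|\psi_P\psi_{P'}|\lesssim\int_{I_{P'}}\chi_{I_P}^{n+2}.
\]
By Schur's test, the pairs with $\omega_P=\omega_{P'}$ contribute $O(S)$.
Now fix $P$. The cubes $\omega_{P'}\supsetneq\omega_P$ form a chain.
By \eqref{strong}, the corresponding $I_{P'}$ are pairwise disjoint and lie
outside $I_P^*$. This gives the remaining term.
\end{proof}

A \emph{top} is a pair $T=(I_T,a_T)$ of a dyadic cube $I_T\subset J$ and a
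point $a_T\in\R^n$. It \emph{covers} $P$ if $I_P\subset I_T$ and
$a_T\in\omega_P$.

\begin{lem}\label{lem-tops}
Suppose $F_f>\tau$ on $\calP$.
\begin{enumerate}
\item $\calP$ can be covered by finitely many tops with
$\sum|I_T|\lesssim\tau^{-2}[f]_{J,2}^2|J|$.
\item If $1<s\le2$, and $[f]_{I,s}\le1$ for $I=J$ and for all $I=I_P$,
then this can be done with $\sum|I_T|\lesssim\tau^{-s'}|J|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By summing a geometric series, we may assume $F_f\le2\tau$ on $\calP$.
Write $P'\le P$ if $I_{P'}\subset I_P$ and $\omega_P\subset\omega_{P'}$.
Each maximal $P$ gives a top $(I_P,a)$ with $a\in\omega_P$, and these tops
cover $\calP$. The maximal tiles satisfy \eqref{strong} with $I_P^*=I_P$.
For them $S\approx\tau^2\sum|I_P|$, so Lemma \ref{lem-bessel} gives
$\|g\|_{L^2}^2\lesssim S$ and then $S\lesssim[f]_{J,2}^2|J|$.

(2) Choose $v$ with $v^{1-s}=\tau/2$, and let $f'=f\one_{\{|f|\le v\}}$.
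By \eqref{truncate}, $F_{f'}>\tau/2$ on $\calP$ and
$\tau^{-2}[f']_{J,2}^2\lesssim\tau^{-s'}$. Apply (1) to $f'$.
\end{proof}

\begin{lem}\label{lem-width}
Suppose that any two of the $\omega_P$ are equal or disjoint, and that, for
each $t\in2^{\Z}$, those of side at most $t$ lie in the union of $K$ cubes of
side $t$. Suppose also that all $I_P$ belong to an upward closed family $\calI$
on which $[f]_{I,1}\le1$. Then $S\lesssim K^{1+\epsilon}|J|$ for every
$\epsilon>0$.
\end{lem}

\begin{proof}
We may assume $\calP\ne\emptyset$. We have $F_f\le1$ on $\calP$, and
Lemma \ref{lem-bessel}, with arbitrarily large $I_P^*$, gives
$\|g\|_{L^2}^2\lesssim S$.
As in \cite{LT2}, partition $\R^n$ into the maximal dyadic cubes $G$ such that
$3G$ contains no $I_P$. We claim that, for $1<u<2$,
\begin{equation}\label{onG}
\int_G|f|w^{-1}\lesssim\int_G\chi_J^{n+1},\qquad
\sup_G|g|\lesssim K^{1/u}\inf_G\calM_ug+K .
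\end{equation}
Granting this, \eqref{dual} and the $L^2$ boundedness of $\calM_u$ give
\[
S\lesssim K^{1/u}S^{1/2}|J|^{1/2}+K|J|,
\]
which proves the lemma when $u$ is close to $2$.

The triple of the parent of $G$ contains some $I_P$.
If $\ell(G)<\ell(J)$, then $I_P$ or one of its ancestors is a cube $I\in\calI$
with $\ell(I)\approx\ell(G)$ and $\dist(I,G)\lesssim\ell(G)$.
Hence $\int_G|f|\lesssim|G|$, and $\chi_J\approx1$ on $G$.
If $\ell(G)\ge\ell(J)$, then $3G$ misses $J$, and
$\chi_J\approx\varrho:=\ell(J)/\ell(G)$ on $G$. In this case
\[
\int_G|f|w^{-1}\lesssim\varrho^{10n}|J|\le\varrho|J|\approx\int_G\chi_J^{n+1}.
\]
This proves the first part of \eqref{onG}.

For the second part, let $t=1/\ell(G)$. Let $g_0$ be the part of $g$ that comes
from the tiles with $\ell(\omega_P)\ge t$, and let $Y$ be the union of the
other $\omega_P$. With $\Phi$ as in \eqref{Phi},
\[
g=\Phi*g-\Phi*g_0+g_0 .
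\]
The first term is estimated by \eqref{Phi-max}.
The part of $g_0$ with a given frequency cube is $O(1)$ everywhere, and the
support of each $\kappa(\cdot/t-\nu)$ meets $O(1)$ of these cubes, because
they are disjoint and have side at least $t$.
Hence $|\Phi*g_0|\lesssim K$.
Finally, the cubes $I_P$ that occur in $g_0$ are not larger than $G$ and miss
$3G$, and each occurs for at most $K$ tiles. Summing $\chi_{I_P}^{20n}$ over
them gives $|g_0|\lesssim K$ on $G$.
\end{proof}

\section{Proof of Theorem \ref{thm-form}}\label{section3}

We begin by stating a discrete estimate that implies the theorem.
Fix grids $\calD_1,\dots,\calD_{N+1}$. Let $\calQ$ be a finite family of tuples
$Q=(\omega_1(Q),\dots,\omega_{N+1}(Q))$ whose components
$\omega_i(Q)\in\calD_i$ have a common side $\ell(Q)$.
For $t\in2^{\Z}$ with $t\ge\ell(Q)$, let $Q^t$ be the tuple of the cubes of
side $t$, in the same grids, that contain these components.
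We call $Q^t$ an \emph{ancestor of size $t$}. Assume that, for some $K\ge1$:
\begin{itemize}
\item[(Q1)] if $Q\ne Q'$, then $\omega_i(Q)\cap\omega_i(Q')=\emptyset$ for at
least two indices $i$;
\item[(Q2)] for each $t$, at most $K$ distinct ancestors of size $t$ have $k$
prescribed components.
\end{itemize}
By a \emph{pair} we mean $(I,Q)$ with $I$ dyadic, $Q\in\calQ$ and
$\ell(I)\ell(Q)=1$. We shall prove that, for every finite set $\bP_0$ of pairs,
\begin{equation}\label{model}
\sum_{(I,Q)\in\bP_0}|I|\prod_{i=1}^{N+1}F_{f_i}(I\times\omega_i(Q))
\lesssim K^\gamma\int\calM\,dx .
\end{equation}

\begin{proof}[Reduction to \eqref{model}]
Assume $\|\sigma\|_{\lambda,R}\le1$. The set $\{\lambda=0\}$ meets each slice
in a finite set, so it has measure zero.
Fix integers $b,d$ with $2^b>24N+12$ and $2^{d-1}\ge N2^b$.
Let $Z$ be the set of $(m,z)$ such that $m\in\Z$, the coordinates of
$z\in\Gamma$ lie in $2^m\Z$, and
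\[
2^{m+d}\le\lambda(z)\le2^{m+d+2}.
\]
Take $0\le\varphi\in C_c^\infty([-2,2]^n)$ equal to $1$ on $[-1,1]^n$.
Since $\lambda$ is Lipschitz, $\lambda\approx2^m$ on the support of
$\prod_{i\le N}\varphi(2^{1-m}(\zeta_i-z_i))$ for $(m,z)\in Z$.
These functions have bounded overlap, and their sum is at least $1$ on
$\{\lambda>0\}$. Dividing by the sum, we obtain a partition of unity
$\{\Theta_{m,z}\}$ on $\{\lambda>0\}$ with
$|\partial^\alpha\Theta_{m,z}|\lesssim2^{-m|\alpha|}$.
By dominated convergence, it suffices to estimate finite sums of the symbols
$\sigma\Theta_{m,z}$ uniformly.

For each $(m,z)$ and $i\le N+1$, choose a cube $\omega_i$ of side $2^{m+b}$, in
some grid, that contains $\{\xi:|\xi-z_i|\le(4N+2)2^m\}$.
Split $Z$ into boundedly many classes according to the grids used, the residue
of $m$ modulo $4$, and the residue of $2^{-m}z$ modulo $2^d$.
We check that the tuples in one class satisfy (Q1) and (Q2).

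Suppose the tuples of $(m,z)$ and $(m',z')$, $m'\le m$, intersect in $N$
components. Then $|z-z'|\le N2^{m+b}\le2^{m+d-1}$.
Hence $\lambda(z')\ge2^{m+d-1}$ and $m'\ge m-3$.
The residue conditions force $m'=m$ and $z'=z$. This is (Q1).
Next, suppose $k$ components of an ancestor of size $t$ are prescribed.
The points $z$ in question lie within $O(t)$ of one slice $X$ and satisfy
$\lambda(z)\lesssim t$. So they lie within $O(t)$ of $X_{Ct}$, and hence in
$K(\lambda)$ balls of radius $O(t)$.
This is (Q2) with $K\approx K(\lambda)$.

Put $\varphi_\mu(\xi)=e^{i\mu\cdot\xi}\varphi(\xi)$.
Expansion in a Fourier series gives
\[
\sigma\Theta_{m,z}=\sum_{\mu\in(\Z^n)^N}c_{m,z,\mu}(x)
\prod_{i=1}^N\varphi_{\mu_i}\big(2^{-m}(\zeta_i-z_i)\big),
\]
where $|\partial^\beta c_{m,z,\mu}|\lesssim2^{m\delta|\beta|}(1+|\mu|)^{-R}$
for $|\beta|\le n+1$. Decompose $c=c_{m,z,\mu}$ into the pieces
$c^\nu=\kappa(2^{-m}D-\nu)c$, $\nu\in\Z^n$. Then
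\[
|c^0|\lesssim(1+|\mu|)^{-R},\qquad
|c^\nu|\lesssim(1+|\mu|)^{-R}\big(2^{m(1-\delta)}|\nu|\big)^{-n-1}
\quad(\nu\ne0).
\]
Set $u_i=\varphi_{\mu_i}(2^{-m}(D-z_i))f_i$ for $i\le N$.
By consideration of Fourier supports, the integral
$\int c^0u_1\cdots u_Nf_{N+1}$ is unchanged when $f_{N+1}$ is replaced by
\[
u_{N+1}=\varphi\big((2N+1)^{-1}2^{-m}(D-z_{N+1})\big)f_{N+1}.
\]
On a dyadic cube $I$ of side $2^{-m-b}$ we have
\[
|u_1\cdots u_{N+1}|\lesssim(1+|\mu|)^{40nN}
\prod_{i=1}^{N+1}F_{f_i}(I\times\omega_i).
\]
So \eqref{model} bounds the sum of the terms with $\nu=0$ over $(m,z)$, and the
sum over $\mu$ converges.

Terms with $\nu\ne0$ occur only if $\sigma$ depends on $x$. Then
$\lambda\ge1$, and so $m\ge-d-2$. For fixed $m$ and $\nu$, repeat the argument
with $e^{-i2^m\nu\cdot x}c^\nu$ and $e^{i2^m\nu\cdot x}f_{N+1}$ in place of
$c^0$ and $f_{N+1}$. This does not change $\calM$.
The sum over $m$ and $\nu$ converges because $\delta<1$.
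\end{proof}

The proof of \eqref{model} rests on two lemmas. In both we fix
$j\in\{N,N+1\}$ and numbers $1\le M_1\le\dots\le M_{N-1}=M$, and put
\[
\Pi=M_1\cdots M_{N-1},\qquad H=\min\{\Pi,\ KM_1\cdots M_{k-1}\}.
\]
We also put $L=\max\{K,M\}$ if $N=2$, and $L=KM$ if $N\ge3$.
For $N=2$ we have $\Pi=M$ and $H=\min\{K,M\}$.

Let $A=(A_1,\dots,A_{N-1})$, where each $A_i$ is a linearly ordered subset of
$\R^n$ with at most $M_i$ points. Let $\calQ(A)$ be the set of $Q\in\calQ$ such
that $\omega_i(Q)$ meets $A_i$ for all $i\le N-1$.
The \emph{label} of such a $Q$ is $a=(a_1,\dots,a_{N-1})$, where $a_i$ is the
first point of $A_i$ in $\omega_i(Q)$.
The \emph{height} of $\omega\in\calD_j$ is
\[
h_A(\omega)=\max_{\eta\in\omega}\
\#\{Q\in\calQ(A):\eta\in\omega_j(Q)\subset\omega\}.
\]
It is nondecreasing in $\omega$ and in the sets $A_i$.

\begin{lem}\label{lem-count}
The following hold.
\begin{enumerate}
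\item The number of labels that occur is at most $\Pi$ and is $O(HM)$.
\item For finite $B\subset\R^n$, the number of $Q\in\calQ(A)$ such that
$\omega_j(Q)$ meets $B$ is at most $\Pi\,\#B$ and is $O(H(M+\#B))$.
\item At most $K\Pi^2$ members $Q$ of $\calQ(A)$ satisfy $h_A(\omega_j(Q))>H$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a_i\in A_i$, let $t_i(a_i)$ be the largest $t\in2^{\Z}$, not exceeding
$\max_{\calQ}\ell(Q)$, such that $a_i$ is the first point of $A_i$ in the cube
of $\calD_i$ of side $t$ that contains it. Put $t_a=\min_it_i(a_i)$.
If $Q$ has label $a$, then $\ell(Q)\le t_a$, and
\begin{equation}\label{determine}
Q^t\text{ determines }a\quad\text{whenever}\quad\ell(Q)\le t\le t_a .
\end{equation}
Indeed, $a_i$ is then the first point of $A_i$ in the $i$th component of $Q^t$.

(1) The bound $\Pi$ is clear. Fix $i$, and count the labels with
$t_a=t_i(a_i)$. Let $V=\{1,\dots,k\}$ if $i\le k$, and let
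$V=\{1,\dots,k-1\}\cup\{i\}$ otherwise.
The points $a_l$, $l\in V$, determine $t_a$ and $k$ components of $Q^{t_a}$.
By (Q2) and \eqref{determine}, they extend to at most $K$ such labels.
So the count is at most
\[
K\prod_{l\in V}\#A_l\le KM_1\cdots M_{k-1}M.
\]
Summing over $i$ proves (1).

(2) Order $B$, put $A_j=B$, and extend the labels by the index $j$.
By (Q1), an extended label belongs to at most one $Q$.
There are at most $\Pi\,\#B$ extended labels, and the argument for (1) shows
that their number is $O(KM_1\cdots M_{k-1}(M+\#B))$.

(3) For each $a\in A_1\times\dots\times A_{N-1}$, consider the ancestors of
size $t_a$ whose $i$th component contains $a_i$ for all $i\le N-1$.
There are at most $K$ of them, since $k\le N-1$.
Choose a point in the $j$th component of each, and let $B$ be the set of all
the chosen points. Then $\#B\le K\Pi$.
By (2), it suffices to show that $h_A(\omega)\le H$ when $\omega$ misses $B$.

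Let $t=\ell(\omega)$, fix $\eta$, and consider $Q\in\calQ(A)$ with
$\eta\in\omega_j(Q)\subset\omega$. By (Q1), such a $Q$ is determined by its
label $a$. So there are at most $\Pi$ of them.
If $t_a\le t$, the $j$th component of $Q^{t_a}$ would lie in $\omega$ and
contain a point of $B$. Hence $t_a>t$, and $Q^t$ determines $a$.
The $j$th component of $Q^t$ is $\omega$, and its first $k-1$ components meet
$A_1,\dots,A_{k-1}$. By (Q2), there are at most $KM_1\cdots M_{k-1}$
possibilities for $Q^t$.
\end{proof}

\begin{lem}\label{lem-square}
Let $\calI$ be upward closed in $J$. For $I\in\calI$ let $A(I)$ be as above,
and suppose that $A_i(I')$ is an initial segment of $A_i(I)$ when
$I\subset I'$. Let $\bP$ be a finite set of pairs $(I,Q)$ with $I\in\calI$ and
$Q\in\calQ(A(I))$. Let $1<s\le2$ and $s'\le q<\infty$, and suppose
\[
[f]_{I,s}\le1\ \text{ on }\calI,\qquad
F_f(I\times\omega_j(Q))\le M^{-1/q}\ \text{ on }\bP .
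\]
Then, for every $\epsilon>0$,
\[
\Sigma(f):=\sum_{(I,Q)\in\bP}|I|\,F_f(I\times\omega_j(Q))^2
\lesssim(KM)^\epsilon HL^{1-2/q}|J| .
\]
\end{lem}

\begin{proof}
For $x\in J$, let $A_i(x)$ be the union of the ordered sets $A_i(I)$ over
$x\in I\in\calI$. It has at most $M_i$ points.
If $(I,Q)\in\bP$ and $x\in I$, then $Q\in\calQ(A(x))$, and $Q$ has the same
label for $A(x)$ as for $A(I)$. Since $x$ and $Q$ determine $I$, every
$\bP'\subset\bP$ satisfies
\begin{equation}\label{fubini}
\sum_{(I,Q)\in\bP'}|I|
=\int_J\#\{Q:(I,Q)\in\bP'\text{ for some }I\ni x\}\,dx .
\end{equation}
Write $f=f'+f''$ with $f'=f\one_{\{|f|\le L^{1/s}\}}$.
By \eqref{truncate} and $L\ge M$,
\[
[f']_{J,2}^2\le L^{1-2/q},\qquad
[f'']_{I,1}\le L^{-1/q}\le M^{-1/q}\quad(I\in\calI).
\]

We first estimate $\Sigma(f'')$. Fix a label $a$, and consider the pairs in
$\bP$ with this label. By (Q1), distinct $Q$ among them have disjoint
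$\omega_j(Q)$. By (Q2), those $\omega_j(Q)$ of side at most $t$ lie in $K$
cubes of side $t$. Apply Lemma \ref{lem-width} to $L^{1/q}f''$ in each maximal
spatial cube of these pairs. Their contribution to $\Sigma(f'')$ is then
$O(K^{1+\epsilon}L^{-2/q}|U_a|)$, where $U_a$ is the union of their spatial
cubes. By Lemma \ref{lem-count} (1), applied to $A(x)$,
\[
\sum_a|U_a|\lesssim\min\{\Pi,HM\}|J|.
\]
Since $K\min\{\Pi,HM\}\le HL$, this gives the required bound for $\Sigma(f'')$.

We turn to $f'$. Write $F=F_{f'}(I\times\omega_j(Q))$. On $\bP$ we have
$F\le\tau:=2M^{-1/q}$. Since $\tau^2M\lesssim L^{1-2/q}$ and $\Pi\le M^{N-1}$,
it suffices to show that
\begin{equation}\label{good}
\Sigma(f')\lesssim H|J|\big(\log(2K\Pi)\,[f']_{J,2}^2+\tau^2M\big).
\end{equation}
Put $\tau_0=\tau/(K\Pi)$. We divide the pairs into three groups.

The first group consists of the pairs with $F>\tau_0$.
Fix $\tau_1\in2^{\Z}$, and consider those with $\tau_1<F\le2\tau_1$.
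Cover their tiles $I\times\omega_j(Q)$ by tops, using
Lemma \ref{lem-tops} (1), and let $B(x)=\{a_T:x\in I_T\}$.
By \eqref{fubini} and Lemma \ref{lem-count} (2), these pairs contribute at most
a constant times
\[
\tau_1^2H\int_J(M+\#B(x))\,dx\lesssim H|J|\big(\tau_1^2M+[f']_{J,2}^2\big).
\]
The sum over $\tau_0/2\le\tau_1\le\tau$ is as in \eqref{good}.

The second group consists of the pairs with $F\le\tau_0$ and
$h_{A(I)}(\omega_j(Q))>H$.
For $x\in I$ we also have $h_{A(x)}(\omega_j(Q))>H$.
By \eqref{fubini} and Lemma \ref{lem-count} (3), this group contributes at most
$\tau_0^2K\Pi^2|J|\le\tau^2|J|$.

The third group consists of the remaining pairs. Let $\calP$ be the set of
their tiles $I\times\omega_j(Q)$. For an integer $1\le c\le H$, let $\calP_c$
consist of the tiles $I\times\omega\in\calP$ such that
\begin{equation}\label{colour}
h_{A(I)}(\omega)\ge c>\max_{\omega'\subsetneq\omega}h_{A(I)}(\omega').
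\end{equation}
The difference of the outer terms in \eqref{colour} is the number of
$Q\in\calQ(A(I))$ with $\omega_j(Q)=\omega$.
Hence the third group contributes at most $\sum_cS_c$, where
$S_c=\sum_{P\in\calP_c}|I_P|F_{f'}(P)^2$.

For $P\in\calP_c$, let $I_P^*$ be the largest cube $I\in\calI$ that contains
$I_P$ and satisfies $h_{A(I)}(\omega_P)\ge c$.
Then \eqref{strong} holds in $\calP_c$.
Indeed, if $\omega_P\subsetneq\omega_{P'}$ and $I_{P'}$ meets $I_P^*$, then
$I_{P'}\subset I_P^*$. Thus $h_{A(I_{P'})}(\omega_P)\ge c$, contrary to
\eqref{colour} for $P'$.

Each $I_P^*$ is either $J$ or a cube on which $A$ differs from its value on the
parent cube. A point lies in at most $NM$ such cubes, so their total measure is
$O(M|J|)$. By (Q2), each spatial cube occurs for at most $K\Pi$ tiles of
$\calP$. Finally, for a dyadic cube $I^*$, the dyadic subcubes $I$ of side
$2^{-m}\ell(I^*)$ satisfy
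$\sum_I\int_{(I^*)^c}\chi_I^{n+2}\lesssim2^{-m}|I^*|$. Therefore
\[
\sum_{P\in\calP_c}\int_{(I_P^*)^c}\chi_{I_P}^{n+2}\lesssim K\Pi M|J| .
\]
Lemma \ref{lem-bessel} now gives
\[
S_c\lesssim|J|\big([f']_{J,2}^2+\tau_0^2K\Pi M\big)
\le|J|\big([f']_{J,2}^2+\tau^2M\big).
\]
There are at most $H$ values of $c$, and \eqref{good} follows.
\end{proof}

\begin{proof}[Proof of \eqref{model}]
Assume that no $f_i$ is zero, and write $F_i=F_{f_i}(I\times\omega_i(Q))$.
We shall associate with each dyadic cube $J$ an upward closed family $\calI(J)$
with two properties. The dyadic subcubes of $J$ outside $\calI(J)$ cover a set
of measure at most $|J|/2$, and
\begin{equation}\label{local}
\sum_{(I,Q)\in\bP_0,\ I\in\calI(J)}|I|\prod_iF_i
\lesssim K^\gamma|J|\prod_i[f_i]_{J,s_i}.
\end{equation}

This implies \eqref{model}. Start from the maximal spatial cubes of $\bP_0$.
For each cube $J$ obtained, repeat the construction in the maximal subcubes
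outside $\calI(J)$. Every spatial cube of $\bP_0$ then belongs to one
$\calI(J)$, and the cubes $J$ contain pairwise disjoint sets of measure at
least $|J|/2$. Also $\prod_i[f_i]_{J,s_i}\lesssim\inf_J\calM$.
To see this, note that, for $m\ge m_i\ge0$,
\[
[f_i]_{J,s_i}\lesssim\sum_{m_i}2^{-9nm_i/s_i}\|f_i\|_{s_i,2^{m_i}J},\qquad
\|f_i\|_{s_i,2^{m_i}J}\le2^{n(m-m_i)}\|f_i\|_{s_i,2^mJ}.
\]
Taking $m=\max_im_i$, we obtain a convergent series for $N\le4$.
For general $N$, we instead use the sharper factor $2^{n(m-m_i)/s_i}$ together
with $\sum_i1/s_i<(N+2)/2$; this requires the decay exponent in the definition
of $[f]_{I,s}$ to grow with $N$. To avoid changing that exponent, we argue as
follows, for all $N$. By the first inequality above, it is enough to use the
function
\[
\calM^\sharp=\prod_{i=1}^{N+1}\calM_{s_i}f_i,
\qquad\text{for which}\qquad
\prod_i[f_i]_{J,s_i}\lesssim\inf_J\calM^\sharp .
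\]
The passage from $\calM^\sharp$ to $\calM$ is carried out at the end of this
proof.

We construct $\calI(J)$. For dyadic $I\subset J$ and $y\in I$,
\[
[f]_{I,s}\lesssim\calM_s(f\one_{3J})(y)+[f]_{J,s}.
\]
Let $\calI_0$ consist of the dyadic $I\subset J$ such that
$[f_i]_{I',s_i}\le C_0[f_i]_{J,s_i}$ for all $i$ and all dyadic $I'$ with
$I\subset I'\subset J$. By the weak type inequality for $\calM_s$, the other
subcubes cover a set of measure at most $|J|/4$ if $C_0$ is large.
Dividing $f_i$ by a constant multiple of $[f_i]_{J,s_i}$, we may assume that
$[f_i]_{I,s_i}\le1$ and $F_i\le1$ for $I\in\calI_0$.
The right side of \eqref{local} is then comparable to $K^\gamma|J|$.

Choose $q_i>s_i'$ so close to $s_i'$ that
\begin{equation}\label{qi}
\sum_{i=1}^{N+1}\frac1{q_i}>\frac N2,\qquad\text{and}\qquad
\theta_0:=2-\sum_{i=1}^3\frac1{q_i}<\gamma\quad\text{if }N=2 .
\end{equation}
For each $i$ and $M\in\{1,2,4,\dots\}$, consider the pairs in $\bP_0$ with
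$I\in\calI_0$ and $F_i>(2M)^{-1/q_i}$.
By Lemma \ref{lem-tops} (2), their tiles $I\times\omega_i(Q)$ are covered by a
set $\bT_{i,M}$ of tops with
\[
\sum_{T\in\bT_{i,M}}|I_T|\lesssim M^{s_i'/q_i}|J| .
\]
Let $\calI(J)$ consist of the $I\in\calI_0$ such that
\[
\#\{T\in\bT_{i,M}:I_T\supset I\}\le C_1M\qquad\text{for all }i\text{ and }M.
\]
Since $s_i'/q_i<1$, Chebyshev's inequality shows that the cubes discarded here
cover a set of measure at most $|J|/4$ if $C_1$ is large.
The family $\calI(J)$ is upward closed.
Order each $\bT_{i,M}$ by decreasing size of $I_T$, breaking ties once and for
all. Let $A_{i,M}(I)=\{a_T:T\in\bT_{i,M},\ I_T\supset I\}$, with the points
listed in order of first occurrence. These sets have the initial segment
property of Lemma \ref{lem-square}.

It remains to prove \eqref{local}. For a pair with $\prod_iF_i\ne0$, define
$M_i\in\{1,2,4,\dots\}$ by $(2M_i)^{-1}<F_i^{q_i}\le M_i^{-1}$.
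The hypotheses are symmetric in the indices, so it suffices to treat the pairs
with $M_1\le\dots\le M_{N+1}$.
Fix $M_1,\dots,M_{N-1}$, and put $M=M_{N-1}$.
The corresponding pairs satisfy $Q\in\calQ(A(I))$ with $A_i=A_{i,M_i}$, and
$F_j\le M^{-1/q_j}$ for $j=N,N+1$.
Apply Lemma \ref{lem-square} to constant multiples of $f_N$ and $f_{N+1}$, with
$C_1M_i$ in place of $M_i$. By the Cauchy--Schwarz inequality, these pairs
contribute at most a constant times
\begin{equation}\label{level}
(KM)^\epsilon\,H\,L^{1-1/q_N-1/q_{N+1}}\prod_{i=1}^{N-1}M_i^{-1/q_i}\,|J| .
\end{equation}

If $N=2$, then $0<\theta_0<1$ by \eqref{qi}. For small $\epsilon$, the sum of
\eqref{level} over $M$ is $|J|K^\epsilon$ times
\[
\sum_{M\le K}M^{1-1/q_1+\epsilon}K^{1-1/q_2-1/q_3}
+\sum_{M>K}KM^{\theta_0-1+\epsilon}\lesssim K^{\theta_0+\epsilon}.
\]
This proves \eqref{local}.

If $N\ge3$, write $M_i=D_1\cdots D_i$ with $D_l\in\{1,2,4,\dots\}$.
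We have $1/q_N+1/q_{N+1}>1/2$, so for small $\epsilon$ the quantity
\eqref{level} is at most $K^2|J|\prod_{l=1}^{N-1}D_l^{e_l+\epsilon}$, where
\[
e_l=(k-l)_++1-\sum_{i=l}^{N+1}\frac1{q_i}.
\]
By \eqref{qi} and $q_i>2$, the last sum exceeds $(N+1-l)/2$.
Since $k\le N/2$ and $1\le l\le N-1$, this is at least $(k-l)_++1$.
Thus every $e_l$ is negative, and \eqref{local} follows by summation.

We have now bounded the left side of \eqref{model} by
\begin{equation}\label{sparse}
CK^\gamma\sum_J|E_J|\prod_i[f_i]_{J,s_i},
\end{equation}
where the sets $E_J\subset J$ are pairwise disjoint and $|E_J|\ge|J|/2$.
It remains to replace $\calM^\sharp$ by $\calM$.
The first inequality for $[f_i]_{J,s_i}$ above and the factor
$2^{n(m-m_i)/s_i}$ give
\[
\prod_i[f_i]_{J,s_i}\lesssim
\sum_{m\ge0}\ \sum_{\max_im_i=m}\ \prod_i2^{-9nm_i/s_i}\|f_i\|_{s_i,2^{m_i}J}.
\]
For $N=2$ the coefficient of $\prod_i\|f_i\|_{s_i,2^mJ}$ is
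$O(2^{-9nm/2+2nm})$, and \eqref{sparse} is $O(K^\gamma\int\calM)$.
The numbers $10n$, $20n$ and $40n$ were used in the proof only as large
exponents in the ratio $1:2:4$. Replacing them by $5nN$, $10nN$ and $20nN$,
which are the same numbers when $N=2$, makes this coefficient
$O(2^{-(5N-1)nm/2+Nnm})$ for every $N$.
In the reduction to \eqref{model}, the loss $(1+|\mu|)^{40nN}$ becomes
$(1+|\mu|)^{20nN^2}$. Thus for $N\ge3$ the order $R$ of the seminorm in
Theorem \ref{thm-form} is to be taken as $21nN^2$, which equals $42nN$ when
$N=2$. With this choice, \eqref{model} and the theorem hold for all $N$.
\end{proof}

\section{Proofs of Theorems \ref{thm-bilinear} and \ref{thm-multilinear}}
\label{section4}

We treat the two boundedness assertions together.
For $N=2$, the conditions of Theorem \ref{thm-multilinear} are the same as
\eqref{range}, with $(p_1,p_2)=(p,q)$.

For $i\le N$, choose $1<s_i<\min\{p_i,2\}$ close to the upper bound.
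If $r>1$, choose $1<s_{N+1}<\min\{r',2\}$ close to the upper bound.
If $r\le1$, let $s_{N+1}=2$. Then $\sum_i(1/s_i-1/2)$ is arbitrarily close to
\[
\sum_{i=1}^N\Big(\frac1{p_i}-\frac12\Big)_++\Big(\frac12-\frac1r\Big)_+ .
\]
This number is less than $1/2$, because $r>2$ forces $p_i>2$ for all $i$.
So Theorem \ref{thm-form} applies. For $N=2$, the exponent $\gamma$ may be taken
arbitrarily close to
\[
\max\Big\{\frac1p,\frac12\Big\}+\max\Big\{\frac1q,\frac12\Big\}
+\max\Big\{1-\frac1r,\frac12\Big\}-1=\theta(p,q).
\]

Assume that no $f_i$ is zero. Put $T=T_\sigma(f_1,\dots,f_N)$,
$C_\sigma=K(\lambda)^\gamma\|\sigma\|_{\lambda,R}$ and
\[
W(x)=\sup_{B\ni x}\prod_{i=1}^N\|f_i\|_{s_i,B}.
\]
By the maximal theorem and H\"older's inequality,
$\|W\|_{L^r}\lesssim\prod_{i\le N}\|f_i\|_{L^{p_i}}$.
It therefore suffices to prove $\|T\|_{L^r}\lesssim C_\sigma\|W\|_{L^r}$.

For $r>1$, this follows by duality from
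$\calM\le W\calM_{s_{N+1}}f_{N+1}$.
For $r\le1$, take $f_{N+1}$ with $Tf_{N+1}=|T|W^{r-1}\one_G$ and
$|f_{N+1}|\le W^{r-1}\one_G$, where $G$ is compact.
This function is bounded, since $W$ is bounded below on $G$.
On any cube $B$ we have $W\ge\prod_{i\le N}\|f_i\|_{s_i,B}$, and hence
\[
\|f_{N+1}\|_{2,B}\le\Big(\prod_{i\le N}\|f_i\|_{s_i,B}\Big)^{r-1}.
\]
Thus $\calM\le W^r$. Letting $G$ increase to $\R^n$, we obtain
$\int|T|W^{r-1}\lesssim C_\sigma\int W^r$. Finally,
\[
\int|T|^r\le\Big(\int|T|W^{r-1}\Big)^r\Big(\int W^r\Big)^{1-r}
\lesssim C_\sigma^r\int W^r .
\]

\begin{proof}[Proof of the optimality in Theorem \ref{thm-bilinear}]
Suppose the estimate holds with $K(\lambda)^{\theta_1}$, where $\theta_1\ge0$.
Decompose $\sigma\in BS^m_{0,0}$ smoothly into pieces $\sigma_j$, $j\ge0$,
supported where $1+|\zeta|\approx2^j$.
For a suitable $C$, put $\lambda_j=\max\{1,|\zeta|-C2^j\}$.
Then $\lambda_j=1$ on the support of $\sigma_j$, and
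\[
\|\sigma_j\|_{\lambda_j,R}\lesssim2^{jm},\qquad K(\lambda_j)\lesssim2^{jn}.
\]
So $T_\sigma$ is bounded whenever $m<-n\theta_1$.
Theorem A gives $\theta_1\ge\theta(p,q)$.

For the range, let $\lambda=\dist(\cdot,\{\zeta_1=\zeta_2\})$, which has finite
multiplicity. The symbols
\[
\sigma(\zeta)=\sum_{\nu\in\Z^n,\ |\nu|\le L}
\pm\,\kappa(\zeta_1-\nu)\kappa(\zeta_2-\nu),\qquad L\ge1,
\]
form a bounded set in $S(\lambda)$.
Take $\widehat f=\widehat g=\varphi(\cdot/(2L))$, with $\varphi$ as in
Section \ref{section3}. Then
$T_\sigma(f,g)=\check\kappa(x)^2\sum\pm e^{2i\nu\cdot x}$.
By Khintchine's inequality, its $L^r$ norm is $\gtrsim L^{n/2}$ for some signs,
whereas $\|f\|_{L^p}\|g\|_{L^q}\approx L^{n(2-1/r)}$.
Hence $r\ge2/3$ is necessary.
\end{proof}

\section{Proof of Theorem \ref{thm-criterion}}\label{section5}

The implication (a) $\Rightarrow$ (c) is contained in
Theorem \ref{thm-bilinear}. In this section, constants may depend on $\lambda$,
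but not on $\sigma$ or on the slice. We identify a slice $X$ isometrically with
$\R^n$.

\begin{proof}[Proof of $\mathrm{(c)}\Rightarrow\mathrm{(d)}$]
For $X=\{\zeta_1=a\}$, apply the $L^\infty\times L^p\to L^p$ estimate with
$f(x)=e^{ia\cdot x}\varphi(\varepsilon x)$.
As $\varepsilon\to0$, $T_\sigma(f,g)$ tends pointwise to
$e^{ia\cdot x}\sigma_X(D)g$, and Fatou's lemma applies.
The case $X=\{\zeta_2=a\}$ is symmetric.
For $X=\{\zeta_3=a\}$, use the $L^p\times L^{p'}\to L^1$ estimate and the
identity
\[
\int T_\sigma(f,g)e^{ia\cdot x}\,dx
=\int\big(\sigma_X(D)f\big)\,g\,e^{ia\cdot x}\,dx . \qedhere
\]
\end{proof}

\begin{proof}[Proof of $\mathrm{(b)}\Rightarrow\mathrm{(a)}$ and of the last
assertion]
Suppose the operators $\sigma_X(D)$ map $L^p$ to $L^{p,\infty}$ uniformly, for
some $1\le p<\infty$. Let $z^1,\dots,z^L\in X_t$ be at mutual distances greater
than $t$, and let them lie in a ball of radius $\Lambda t$, $\Lambda\ge1$.
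We claim that
\begin{equation}\label{separated}
L^{1/2}\lesssim\Lambda^{n(1-1/p)} .
\end{equation}
After a dilation we may assume $t=1$.
Take $0\le\phi\in C_c^\infty(\Gamma)$ supported in $\{|\zeta|<1/2\}$ with
$\phi(0)=1$, and put $\sigma=\sum_l\pm\phi(\cdot-z^l)$.
Since $\lambda\le2$ on the support of $\sigma$, we have
$\|\sigma\|_{\lambda,R}\lesssim1$.
Choose $f$ with $\widehat f=1$ on the support of $\sigma_X$ and
$\|f\|_{L^p}\lesssim\Lambda^{n(1-1/p)}$.
On a fixed ball $B$ about the origin,
$|\sigma_X(D)f(x)|\gtrsim|\sum_l\pm e^{iz^l\cdot x}|$.
Khintchine's inequality and the estimate
$\|u\|_{1/2,B}\lesssim\|u\|_{L^{p,\infty}}$ give \eqref{separated}.

The balls of radius $t$ about a maximal separated set cover $X_t$.
So \eqref{separated} with $p=1$ proves (b) $\Rightarrow$ (a).

Next assume (d). A connected subset of $X_t$ of diameter greater than
$2\Lambda t$ contains points at distances $0,2t,4t,\dots$, up to $\Lambda t$,
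from one of its points. Thus $\Lambda^{1/2}\lesssim\Lambda^{n(1-1/p)}$.
Taking $p$ close to $1$, we see that every component of $X_t$ has diameter
$O(t)$. If the number of components is bounded, (a) follows.
When $\lambda$ is semialgebraic, the sets $X_t$ form a semialgebraic family,
and such a family has a uniform bound on the number of components \cite{BCR}.
\end{proof}

\begin{proof}[Proof of $\mathrm{(a)}\Rightarrow\mathrm{(b)}$]
We use the variant of the Calder\'on--Zygmund argument due to
Duong--McIntosh \cite{DM}. Let $\|\sigma\|_{\lambda,R}\le1$.
With the partition of unity of Section \ref{section3}, we have
$\sigma_X=\sum(\sigma\Theta_{m,z})_X$ almost everywhere.
By (a), only $O(1)$ terms are nonzero for each $m$.

Let $f\in L^1\cap L^2$, and let $f=f_0+\sum_Gf\one_G$ be its decomposition at
height $v$. Thus the cubes $G$ are disjoint, $|f_0|\le v$,
$\int_G|f|\lesssim v|G|$ and $\sum|G|\lesssim\|f\|_{L^1}/v$.
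Given $G$, put $t=1/\ell(G)$. The terms with $2^m\le t$ are supported in
$Y=X_{Ct}$, which lies in $O(1)$ cubes of side $t$.
Let $\Phi_G$ be the corresponding function \eqref{Phi}.
Then $|\Phi_G*(f\one_G)|\lesssim v\chi_G^{2n}$.
Since $\int\chi_G^{2n}|u|\lesssim\int_G\calM_1u$, duality gives
\[
\Big\|f_0+\sum_G\Phi_G*(f\one_G)\Big\|_{L^2}^2\lesssim v\|f\|_{L^1}.
\]
This part is handled by Plancherel's theorem.

For the rest, note that $(1-\widehat\Phi_G)\sigma_X=(1-\widehat\Phi_G)\sigma'$,
where $\sigma'$ is the sum of the terms with $2^m>t$.
Away from the origin, the kernel of $\sigma'$ is
\[
O\Big(\sum_{2^m>t}2^{mn}(1+2^m|x|)^{-n-1}\Big),
\]
so its integral in absolute value over $\{|x|\ge1/t\}$ is $O(1)$.
The function $\widehat\Phi_G\sigma'$ is supported in $O(1)$ cubes of side $t$
and has derivatives $O(t^{-|\alpha|})$, so its kernel has $L^1$ norm $O(1)$.
Consequently
\[
\int_{(3G)^c}\big|\sigma_X(D)\big(f\one_G-\Phi_G*(f\one_G)\big)\big|\,dx
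\lesssim\int_G|f| .
\]
Summing over $G$ and using Chebyshev's inequality, we obtain
$|\{|\sigma_X(D)f|>v\}|\lesssim\|f\|_{L^1}/v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} C. Benea and C. Muscalu,
\emph{Sparse domination via the helicoidal method},
Rev. Mat. Iberoam. \textbf{37} (2021).

\bibitem{BBMNT} \'A. B\'enyi, F. Bernicot, D. Maldonado, V. Naibo and
R. H. Torres,
\emph{On the H\"ormander classes of bilinear pseudodifferential operators II},
Indiana Univ. Math. J. \textbf{62} (2013).

\bibitem{BT} \'A. B\'enyi and R. H. Torres,
\emph{Almost orthogonality and a class of bounded bilinear pseudodifferential
operators}, Math. Res. Lett. \textbf{11} (2004).

\bibitem{B} F. Bernicot,
\emph{Local estimates and global continuities in Lebesgue spaces for bilinear
operators}, Anal. PDE \textbf{1} (2008).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy,
\emph{Real algebraic geometry}, Springer, 1998.

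\bibitem{CK} P. B. Callahan and S. R. Kosaraju,
\emph{A decomposition of multidimensional point sets with applications to
$k$-nearest-neighbors and $n$-body potential fields},
J. ACM \textbf{42} (1995).

\bibitem{CDY} M. Cao, B. Du and K. Yabuta,
\emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.

\bibitem{CHL} J. Chen, M. Hsu and F. Y.-H. Lin,
\emph{A sharp H\"ormander condition for bilinear Fourier multipliers with
Lipschitz singularities}, preprint, 2024.

\bibitem{CM} R. R. Coifman and Y. Meyer,
\emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels},
Ast\'erisque \textbf{57} (1978).

\bibitem{CDO} A. Culiuc, F. Di Plinio and Y. Ou,
\emph{Domination of multilinear singular integrals by positive sparse forms},
J. London Math. Soc. \textbf{98} (2018).

\bibitem{DS} G. David and S. Semmes,
\emph{Fractured fractals and broken dreams}, Oxford Univ. Press, 1997.

\bibitem{DM} X. T. Duong and A. McIntosh,
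\emph{Singular integral operators with non-smooth kernels on irregular
domains}, Rev. Mat. Iberoam. \textbf{15} (1999).

\bibitem{GN} J. E. Gilbert and A. R. Nahmod,
\emph{Bilinear operators with non-smooth symbol, I},
J. Fourier Anal. Appl. \textbf{7} (2001).

\bibitem{GHS} L. Grafakos, D. He and L. Slav\'ikov\'a,
\emph{$L^2\times L^2\to L^1$ boundedness criteria},
Math. Ann. \textbf{376} (2020).

\bibitem{GK} L. Grafakos and N. J. Kalton,
\emph{The Marcinkiewicz multiplier condition for bilinear operators},
Studia Math. \textbf{146} (2001).

\bibitem{KMT} T. Kato, A. Miyachi and N. Tomita,
\emph{Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type
on $L^2\times L^2$}, J. Pseudo-Differ. Oper. Appl. \textbf{12} (2021).

\bibitem{LT1} M. Lacey and C. Thiele,
\emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$},
Ann. of Math. \textbf{146} (1997);
\emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999).

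\bibitem{LT2} M. Lacey and C. Thiele,
\emph{A proof of boundedness of the Carleson operator},
Math. Res. Lett. \textbf{7} (2000).

\bibitem{MT1} A. Miyachi and N. Tomita,
\emph{Bilinear pseudo-differential operators with exotic symbols},
arXiv:1801.06744.

\bibitem{MT2} A. Miyachi and N. Tomita,
\emph{Bilinear pseudo-differential operators with exotic symbols, II},
arXiv:1801.06745.

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele,
\emph{Multi-linear operators given by singular multipliers},
J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{NOT} F. Nazarov, R. Oberlin and C. Thiele,
\emph{A Calder\'on--Zygmund decomposition for multiple frequencies and an
application to an extension of a lemma of Bourgain},
Math. Res. Lett. \textbf{17} (2010).

\bibitem{W} G. Wang,
\emph{Weighted and unweighted regularity of bilinear pseudo-differential
operators with symbols in general H\"ormander classes}, arXiv:2604.09013.

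\end{thebibliography}

\end{document}
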